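# Global Amplitude Death, Oscillation Death, and a Sharp Escape Threshold in Cyclically Coupled Oscillators with Distributed Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

*We study the global dynamics of two cyclically coupled Van der Pol oscillators with a distributed delay. Boundedness is decided by one combination of the coupling strengths and frequencies, $\kappa=-\varepsilon_1\varepsilon_2/(\omega_1\omega_2)$. For every delay kernel of finite mean, all solutions are ultimately bounded if $\kappa<1$, while an open set of solutions escapes at an explicit rate if $\kappa\ge1$. For a sufficiently long exponential delay, amplitude death attracts all initial conditions whenever it is linearly stable, apart from boundary cases. Between the pitchfork bifurcation and $\kappa=1$, the resulting oscillation death attracts almost all of them.*

*For counter-rotating oscillators with $\kappa<1$ and couplings exceeding the negative damping, the delay interrupts death in at most one window. Throughout this window almost every solution oscillates with amplitude bounded below. The Hopf bifurcation at its edge can be subcritical. For coupled Sprott oscillators an open set of solutions always blows up, so death is never global.*

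## 1 Introduction

Coupling can bring self-sustained oscillators to rest [1, 2]. One speaks of amplitude death (AD) when they share a steady state, and of oscillation death (OD) when their steady states differ. Discrete delays can cause AD [3], and spreading the delay enlarges the region where it occurs [4, 5].

In cyclic coupling [6], a signal is sent through one variable and returned through another. Bera et al. [7] found the transition from AD to OD for Van der Pol and Sprott oscillators coupled in this way. Bera, Majhi and Ghosh [8] computed linear stability boundaries for Landau–Stuart oscillators with a discrete cyclic delay.

The closest work is that of Roopnarain and Choudhury [9], who added a weak (exponential) delay kernel to the systems of [7]; see [10] for related models. They located Hopf bifurcations from the Routh–Hurwitz conditions at selected parameter values and simulated the resulting oscillations. For some delays they also saw solutions apparently running off to infinity.

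These results on cyclic coupling are local or numerical. They do not determine which initial conditions are quenched, or whether solutions stay bounded. To our knowledge, the theorems below are the first global results for these systems.

Section 2 determines how the delay switches stability (Theorem 1) and the direction of the Hopf bifurcation. Section 3 contains the main results, which are the sharp boundedness threshold (Theorem 3) and global AD and OD (Theorem 5). Section 4 gives conclusions, and two longer estimates are proved in the appendices.

## 2 Linear Stability and Local Bifurcation Analysis

### 2.1 Van der Pol Oscillators with Cyclic Coupling and Delay

Let $b,\varepsilon_1,\varepsilon_2>0$ and $\omega_1\omega_2\ne0$, and let $\mu$ be a probability measure on $[0,\infty)$. The system is

$$
\begin{aligned}
\dot x_1&=\omega_1y_1+\varepsilon_1(x_2-x_1),&\dot y_1&=b(1-x_1^2)y_1-\omega_1x_1,\\
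\dot x_2&=\omega_2y_2,&\dot y_2&=b(1-x_2^2)y_2-\omega_2x_2+\varepsilon_2(\mu*y_1-y_2),
\end{aligned}\tag{1}
$$

where $(\mu*y_1)(t)=\int y_1(t-s)\,\mu(ds)$. Initial histories are bounded and continuous, with the supremum norm. Put

$$
x=x_1,\qquad y=-\omega_1y_1/\varepsilon_1,\qquad u=x_2,\qquad z=\mu*y,
$$

$$
\varepsilon=\varepsilon_1,\quad\delta=\varepsilon_2-b,\quad\rho=\frac{\omega_1^2}{\varepsilon_1},\quad\Omega=\omega_2^2,\quad\kappa=-\frac{\varepsilon_1\varepsilon_2}{\omega_1\omega_2},\quad\kappa_p=1-\frac b\rho .
$$

Counter-rotating oscillators have $\kappa>0$, and co-rotating ones have $\kappa<0$. System (1) becomes

$$
\dot x=\varepsilon(u-y-x),\qquad\dot y=b(1-x^2)y+\rho x,\qquad\ddot u+(\delta+bu^2)\dot u=\Omega(\kappa z-u).\tag{2}
$$

It is invariant under a change of sign of all variables. Eliminating $y$ from the first two equations gives

$$
\ddot x+(\varepsilon-b+bx^2)\dot x+\varepsilon\big[b(1-x^2)(u-x)+\rho x\big]=\varepsilon\dot u.\tag{3}
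$$

The *weak kernel* is $\mu(ds)=ae^{-as}ds$, with mean delay $1/a$. In that case $\dot z=a(y-z)$, and (2) is an ODE on $\mathbb R^5$. We use this kernel for the rest of Section 2.

The origin $P_0$ is always a fixed point. Other fixed points exist exactly when $\kappa>\kappa_p$ and $\kappa\ne1$. They are

$$
P_\pm:\qquad x=\pm\sqrt{1-\rho(1-\kappa)/b},\qquad y=z=\frac{x}{\kappa-1},\qquad u=\kappa y .
$$

At any fixed point the characteristic polynomial is

$$
\chi(\lambda)=(\lambda+a)p_1(\lambda)p_2(\lambda)+ag,\qquad p_j=\lambda^2+d_j\lambda+k_j,\tag{4}
$$

where

$$
\begin{gathered}
d_1=\varepsilon-b+bx^2,\qquad k_1=\varepsilon(\rho-b+bx^2-2bxy),\\
d_2=\delta+bu^2,\qquad k_2=\Omega,\qquad g=-\kappa\varepsilon\Omega(\rho-2bxy).
\end{gathered}
$$

Substitution gives

$$
k_1k_2+g=\varepsilon\Omega\rho(\kappa_p-\kappa)\ \text{ at }P_0,\qquad k_1k_2+g=2\varepsilon\Omega bx^2\ \text{ at }P_\pm.\tag{5}
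$$

Thus $P_0$ has a positive eigenvalue when $\kappa>\kappa_p$; this is the pitchfork boundary of [7, 9]. If $0<\kappa<1$, then $xy\le0$, and hence $g<0$, at every fixed point.

Suppose $\varepsilon_1,\varepsilon_2>b$, so that $d_1,d_2>0$. Define

$$
c=d_1+d_2,\qquad m=\frac{d_1k_2+d_2k_1}{c},\qquad R(s)=(k_1-s)(k_2-s)-d_1d_2s .
$$

If $k_1k_2+g\le0$ or $m\le0$, one of the last two coefficients of $\chi$ is nonpositive, and no $a$ gives linear stability. Otherwise $R(m)<0$, because $m$ lies between $k_1$ and $k_2$. So $R$ has roots $\sigma_1<m<\sigma_2$. Set

$$
A(s)=\frac{R(s)}{c(s-m)},\qquad f(s)=R(s)+\frac{c^2s(s-m)^2}{R(s)} .
$$

Since $cA'=1-R(m)/(s-m)^2>0$, the function $A$ increases from $0$ to $\infty$ on each of $(\sigma_1,m)$ and $(\sigma_2,\infty)$. Let $s_-$ and $s_+$ solve $A(s)=a$ in these two intervals.

**Theorem 1.** *Let $\varepsilon_1,\varepsilon_2>b$, and consider a fixed point with $k_1k_2+g>0$.*

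*(a) It is linearly stable if and only if $m>0$, $s_->0$ and $f(s_-)<-g<f(s_+)$.*

*(b) Let $g<0$ and $g_*=\min_{s>\sigma_2}f(s)$. If $|g|<g_*$, it is stable for every $a$. If $|g|>g_*$, then $f=|g|$ has exactly two roots $s_1<s_2$ in $(\sigma_2,\infty)$. The fixed point is then stable outside the window $A(s_1)\le a\le A(s_2)$ and has two unstable eigenvalues in its interior. At each endpoint a simple pair $\pm i\sqrt{s_j}$ crosses the imaginary axis transversally.*

*(c) If $\varepsilon_1=\varepsilon_2$ and $\kappa<0$, the values of $a$ for which $P_0$ is not linearly stable form one interval, possibly empty or unbounded.*

*Proof.* (a) With $s=\nu^2$,

$$
\chi(i\nu)=\big[aR+cs(s-m)+ag\big]+i\nu\big[R-ac(s-m)\big].
$$

Both brackets are quadratics in $s$ with positive leading coefficient. The second vanishes at $s_\pm$, where the first equals $a(f+g)$. By the Hermite–Biehler theorem [11], stability holds exactly when the roots $e_1,e_2$ of the first bracket satisfy $0<e_1<s_-<e_2<s_+$. Since $\chi(0)>0$, this is the stated condition.

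(b) Here $k_1>0$, so $m>0$ and $\sigma_1>0$. Also $f(s_-)<0<-g$. Stability therefore means $f(s_+)>|g|$. Put $B_j=\sigma_j(\sigma_j-m)^2/(\sigma_2-\sigma_1)>0$. Partial fractions give

$$
(s-\sigma_2)^2f'(s)=(s-\sigma_2)^2\big(R'(s)+c^2\big)+c^2B_1\Big(\frac{s-\sigma_2}{s-\sigma_1}\Big)^2-c^2B_2 .
$$

On $(\sigma_2,\infty)$ the right side increases strictly from a negative value to $\infty$. So $f$ has one critical point there, and it tends to $\infty$ at both ends. This gives the window, with $f'(s_j)\neq0$.

For the crossing, let $\Phi=(1+\lambda/a)p_1p_2$, so that $\chi=a(\Phi+g)$. Differentiating $\Phi(i\nu,A(\nu^2))=f(\nu^2)$ gives

$$
i\Phi_\lambda+2\nu A'\Phi_a=2\nu f'.
$$

At a root, $\Phi_a=i\nu g/(a(a+i\nu))$ is not real. Hence $\Phi_\lambda\neq0$, and

$$
\operatorname{Re}(d\lambda/da)^{-1}=-2\nu f'\operatorname{Im}(1/\Phi_a)\ne0 .
$$

The formula for $\chi(i\nu)$ allows no other imaginary roots, which gives the eigenvalue count.

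(c) We may assume $m>0$. Now $g>0$ and $d_1=d_2=d$. By (a), stability fails exactly when $s_-\le0$ or $H(s_-)\le0$, where $H=R(f+g)$. For $\tau=m-s\in(0,m]$,

$$
R=R(m)+d^2\tau+\tau^2,\qquad H=R^2+gR+4d^2(m-\tau)\tau^2 .
$$

Taking $R$ as the independent variable,

$$
H_{RR}=\frac{2(8\tau^3-6d^4\tau+d^6+4d^4m)}{(2\tau+d^2)^3}\ge\frac{2(8\tau^3-2d^4\tau+d^6)}{(2\tau+d^2)^3}>0 .
$$

For the last step, consider $\tau\le d^2/2$ and $\tau>d^2/2$ separately. So $\{s\in[0,m):H\le0\}$ is an interval. If $\sigma_1<0$, this interval contains $0$, because then $H(0)=k_1k_2(k_1k_2+g)<0$. Since $s_-$ increases with $a$, the claim follows. ∎

The simulations of [9] show cycles shrinking onto the origin from its unstable side. This does not hold for all parameters.

**Proposition 2.** *At a simple Hopf point of $P_0$ with frequency $\nu$, the first Lyapunov coefficient has the sign of $-\operatorname{Re}(\mathcal N/\mathcal D)$, where, at $\lambda=i\nu$,*

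$$
\mathcal N=\frac{i\nu}{p_2}+\frac{\varepsilon^2(\varepsilon+i\nu)(3b+i\nu)(b-i\nu)}{|p_1|^2p_1},\qquad\mathcal D=\frac{p_1'}{p_1}+\frac{p_2'}{p_2}+\frac1{a+i\nu}.
$$

*Take $b=3/10$, $\varepsilon_1=\varepsilon_2=b+\eta^2$, $\omega_1=\sqrt{1+b\varepsilon_1-\eta}$ and $\omega_2=-1$. For small $\eta>0$ the window exists, and the bifurcation at $a=A(s_1)$ is subcritical.*

*Proof.* The vector field is odd, so the cubic normal form coefficient is the spectral projection of the resonant cubic terms [12]. The eigenvector with $u=1$ has $x=\varepsilon(i\nu-b)/p_1$ and $y=\rho x/(i\nu-b)$. The resonant parts of $-bx^2y$ and $-bu^2\dot u$ are

$$
-b(2|x|^2y+x^2\bar y)=-b|x|^2\frac{3b+i\nu}{b+i\nu}\,y\qquad\text{and}\qquad-b\dot u .
$$

Their projection equals the first-order eigenvalue shift caused by adding these multiples of $y$ and $\dot u$ to the linear equations. Doing so changes $p_1$ by $b|x|^2(\varepsilon+i\nu)(3b+i\nu)/(b+i\nu)$ and $p_2$ by $ib\nu$. By (4), the shift is $-b\mathcal N/\mathcal D$.

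In the example, $k_1=1-\eta$, $k_2=1$, $d_j=\eta^2$ and $g\to-b^2\sqrt{1+b^2}\in(-1,0)$. We have $R(1)<0$. At $s=1+\eta^{5/2}$ we have $R\sim\eta^{7/2}$ and $f\sim\eta^{5/2}$. So the window exists and $1<s_1<1+\eta^{5/2}$. At $s_1$, $p_1\sim-\eta$ and $p_2\sim i\eta^2$, whence

$$
\mathcal D\sim2\eta^{-2},\qquad\mathcal N\sim-b^2(1+b^2)(3b+i)\eta^{-3}.
$$

The Lyapunov coefficient is therefore positive. ∎

In this example stable AD coexists with a periodic orbit. Global death thus cannot be inferred from the linearization.

### 2.2 Cyclically Coupled and Delayed Sprott System

The second system is

$$
\begin{aligned}
\dot x_1&=x_1y_1-\omega_1z_1+\varepsilon_1(x_2-x_1),&\dot y_1&=x_1-y_1,&\dot z_1&=\omega_1x_1+\alpha z_1,\\
\dot x_2&=x_2y_2-\omega_2z_2,&\dot y_2&=x_2-y_2,&\dot z_2&=\omega_2x_2+\alpha z_2+\varepsilon_2(\mu*z_1-z_2),
\end{aligned}\tag{6}
$$

with $\alpha>0$. In its linearization at the origin, the pairs $(x_j,-z_j)$ obey the linearization of (1) with $b=\alpha$. The two remaining eigenvalues equal $-1$. So Theorem 1 applies unchanged at the origin.

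For $\omega_1=-\omega_2=\omega$, equal couplings and $\alpha=3/10$, the stationary bifurcation lies on $10\varepsilon^2+3\varepsilon-10\omega^2=0$. This corrects the signs in the transcritical condition displayed in [9], and agrees with the coefficient $b_7$ in its Appendix B.

## 3 Global Results and Discussion

### 3.1 Delayed Van der Pol System

#### 3.1.1 Boundedness and Escape

**Theorem 3.** *(a) If $\kappa<1$, then for every kernel $\mu$ there is $K$ such that every solution of (2) satisfies*

$$
\limsup_{t\to\infty}|(x,y,u,\dot u,z)|<K .
$$

*(b) If also $\varepsilon_2>b$, one value of $K$ serves for all weak kernels, $0<a<\infty$.*

*(c) If $\kappa\ge1$ and $\mu$ has finite mean, there is a nonempty open set of initial data for which $x_1\to-1$ and*

$$
x_2(t)\sim\Big(\frac{2\omega_2^2(\kappa-1)}{b}\,t\Big)^{1/2}\quad(\kappa>1),\qquad x_2(t)\sim\Big(\frac{3\omega_2^2}{b}\,t\Big)^{1/3}\quad(\kappa=1).
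$$

Parts (a) and (c) include discrete delays and the undelayed system. All solutions exist for $t\ge0$ by Gronwall's inequality, since the cubic terms of (1) contribute nonpositively to the derivative of $\sum(x_j^2+y_j^2)$.

The key observation is that a large value of $y$ can persist only by staying close to $u$.

**Lemma 4.** *Let $D\ge\max(3,\rho/b)$ and $\Gamma=\exp\big(9b/(\varepsilon(D-2))\big)$.*

*(i) If $|y-u|\ge D$ on $[t_0,t]$, then $y(t)\le\Gamma\max\{D,\ e^{-b(t-t_0)}y(t_0)\}$.*

*(ii) If $u\le U$ on $[t_0,t]$, with $U\ge0$, then $y(t)\le\Gamma\max\{U+D,\ e^{-b(t-t_0)}y(t_0)\}$.*

*The same statements hold for $(-y,-u)$.*

*Proof.* Consider an interval $[t',t]$ on which $y\ge D$ and $|y-u|\ge D$. Whenever $|x|\le2$, the derivative $\dot x$ has one fixed sign and $|\dot x|\ge\varepsilon(D-2)$. So $x$ spends time at most $4/(\varepsilon(D-2))$ in $[-2,2]$.

Moreover $\dot y/y\le b(1-x^2+|x|)$. This is at most $-b$ for $|x|\ge2$, and at most $5b/4$ everywhere. Hence $y(t)\le\Gamma e^{-b(t-t')}y(t')$.

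For (i), apply this to the largest interval $[t',t]\subset[t_0,t]$ on which $y\ge D$. For (ii), use $y\ge U+D$ instead. If there is no such interval, the bound is trivial. ∎

Note that $\Gamma\to1$ as $D\to\infty$. For the second oscillator we use the Liénard variable $q=\dot u+\delta u+bu^3/3$ and its real cube root $r=(3q/b)^{1/3}$. They satisfy

$$
\dot u=\tfrac b3(r^3-u^3)-\delta u,\qquad\dot q=\Omega(\kappa z-u).\tag{7}
$$

We also use the elementary inequality $|v^3-w^3|\ge|v-w|^3/4$.

*Proof of Theorem 3(a).* The argument is of Razumikhin type [13]. Put

$$
\gamma=1-\max(\kappa,0),\qquad\eta=\frac{\gamma}{4(4|\kappa|+1)}.
$$

Choose $T\ge1$ with $4\mu((T,\infty))<\eta$ and $4e^{-b(T-1)}\le\eta$. Below, $M\ge M_0$, where $M_0$ is large and depends only on the parameters and $T$. Consider the bounds

$$
|r(t)|\le M,\quad|u(t)|\le2M,\quad|y(t)|\le4M,\quad\int_{(T,\infty)}|y(t-s)|\,\mu(ds)\le\eta M.\tag{8}
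$$

*Claim.* If (8) holds throughout $[t-3T,t]$ and $r_0=r(t)\ge M/2$, then $\dot q(t)\le-\Omega\gamma M/4$. The symmetric statement holds for $r_0\le-M/2$.

On $[t-2T,t]$ we have $|z|\le5M$, so $q$ varies by $O(M)$ and $\dot u=\frac b3(r_0^3-u^3)+O(M)$. Wherever $|u-r_0|\ge\eta M$, the variable $u$ moves towards $r_0$ with speed at least $b\eta^3M^3/12-O(M)>3M$. Thus $|u-r_0|\le\eta M$ on $[t-2T+1,t]$, and in particular $u\ge0$ there.

Lemma 4(ii) with $D=\eta M$, applied to both signs, gives

$$
-2\eta M\le y\le r_0+3\eta M\qquad\text{on }[t-T,t].
$$

Hence $-3\eta M\le z(t)\le r_0+4\eta M$, and

$$
\kappa z(t)-u(t)\le-\gamma r_0+(4|\kappa|+1)\eta M\le-\gamma M/4 .
$$

This proves the claim.

We need two more facts. While $|r|\le M$, equation (7) moves $u$ inwards with speed at least $1$ whenever $|u|\ge2M$. While $|u|\le2M$, Lemma 4(ii) with $D=M$ gives

$$
|y(t)|\le\tfrac43\max\{3M,\ e^{-b(t-t_0)}|y(t_0)|\}.
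$$

Given a solution, choose $M\ge M_0$ larger than $|y|$ on $(-\infty,3T]$ and larger than $|r|$ and $|u|$ on $[0,3T]$. By the two facts, (8) holds up to any first time at which $|r|=M$. The claim says that $|q|$ is strictly decreasing at such a time, which is impossible. So the solution is bounded.

Now suppose $|r|\le M$ eventually, for some $M\ge M_0$. Then all of (8) holds eventually; the last bound follows from boundedness of $y$ and $4\mu((T,\infty))<\eta$. The claim then gives $|r|\le M/2$ eventually. After finitely many halvings, $|r|\le M_0$ eventually. Then (8) with $M=M_0$, together with (2) and (7), bounds all the variables independently of the solution. ∎

Parts (b) and (c) are proved in Appendices A and B.

#### 3.1.2 Global Amplitude Death and Oscillation Death

**Theorem 5.** *Take the weak kernel, and assume $\kappa<1$ and*

$$
\varepsilon_1>b,\qquad\varepsilon_2>b,\qquad\omega_1^2>b\varepsilon_1.\tag{9}
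$$

*There is $a_0>0$ such that, for $0<a<a_0$, every solution converges to a fixed point. Moreover:*

- *If $\kappa<\kappa_p$, then $P_0$ is globally asymptotically stable.*
- *If $\kappa_p<\kappa<1$, then $P_\pm$ are asymptotically stable and together attract Lebesgue almost every point of $\mathbb R^5$.*

*Conversely, $P_0$ is unstable for all small $a$ if $\kappa>\kappa_p$ or if an inequality in (9) is strictly reversed. If $\kappa\ge1$, there is no $a$ for which almost every solution converges.*

*Proof.* By Theorem 3(b), all $\omega$-limit sets, for all $a>0$, lie in the interior of one closed ball $\mathcal B$ of radius $K$.

*Step 1: an attracting curve.* For $a=0$ the fixed points are given by

$$
\dot u=0,\qquad y=\frac{\rho x}{b(x^2-1)},\qquad u=x+y=\kappa z,\qquad|x|\neq1.\tag{10}
$$

Let $\mathcal C$ be the branch $|x|<1$. Since $\rho>b$, on this branch

$$
\frac{du}{dx}=1-\frac{\rho(1+x^2)}{b(1-x^2)^2}<0,
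$$

and $u$ takes all real values. So $\mathcal C$ is a smooth graph over $z\in\mathbb R$. Its transverse eigenvalues are the roots of $p_1p_2$. They have negative real parts, because (9) and $xy\le0$ make all $d_j$ and $k_j$ positive.

By Fenichel's theorem [14], a compact normally attracting arc of fixed points persists as a locally invariant arc, which attracts a neighbourhood of fixed size. Apply this to $\mathcal C\cap\{|z|\le K+1\}$. We obtain an open set $\mathcal U\supset\mathcal C\cap\mathcal B$, independent of $a$, and for small $a$ a locally invariant graph $\mathcal C_a$ over $z$. Any solution that enters $\mathcal U$ and thereafter keeps $|z|\le K$ approaches $\mathcal C_a$.

Along such a solution $\dot z=a(h_a(z)-z)+o(1)$, where $h_a$ is the $y$-component of the graph. Zeros of $h_a(z)-z$ correspond to fixed points, so there are at most three. At late times $z$ can cross any other level in one direction only. Therefore $z$ converges, and the solution converges to a fixed point. This covers every solution whose $\omega$-limit set meets $\mathcal U$.

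*Step 2: for small $a$, every $\omega$-limit set meets $\mathcal U$.* We pass to limits of invariant measures, a device used for singular perturbations in [15].

Suppose $a_n\to0$ and there are $\omega$-limit sets $\Lambda_n\subset\mathcal B\setminus\mathcal U$. Each carries an invariant probability measure $\pi_n$. Time derivatives have zero mean under invariant measures, and $\frac d{dt}z^2=2a_nz(y-z)$. So $\int z(y-z)\,d\pi_n=0$. A weak limit point $\pi$ is supported in $\mathcal B\setminus\mathcal U$, is invariant for $a=0$, and satisfies

$$
\int z(y-z)\,d\pi=0.\tag{11}
$$

For $a=0$, the function $\frac12\dot u^2+\frac12\Omega(u-\kappa z)^2$ has derivative $-(\delta+bu^2)\dot u^2$. Hence $\dot u=0$ on the support of $\pi$, which is invariant. On that support, (3) shows that

$$
\tfrac12\dot x^2+\varepsilon\int_0^x\big[b(1-s^2)(u-s)+\rho s\big]\,ds
$$

has derivative $-(\varepsilon-b+bx^2)\dot x^2$. So $\dot x=0$ there too, and $y=u-x$ is constant along orbits.

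The support therefore consists of points (10) outside $\mathcal C$. These have $|x|>1$, so $x$ and $y$ have the same sign. Thus $y=\theta u$ with $0<\theta<1$ and $u\ne0$, and

$$
z(y-z)=(\kappa\theta-1)z^2<0 .
$$

This contradicts (11).

*Step 3: stability.* As $a\to0$, four roots of (4) tend to those of $p_1p_2$. When $k_1\neq0$, the fifth is $-a(k_1k_2+g)/(k_1k_2)+O(a^2)$. The fixed points lie on $\mathcal C$, so (5) gives the stated stability.

For $\kappa<\kappa_p$ the origin is the only fixed point. For $\kappa>\kappa_p$ it has a positive eigenvalue. Solutions that remain near it then lie on a local centre-stable manifold of positive codimension [16], so those converging to it form a null set.

Finally, strictly reversing an inequality in (9) gives $p_1p_2$ a root with positive real part at $P_0$, and this root persists for small $a$. The last assertion follows from Theorem 3(c). ∎

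#### 3.1.3 Renewed Oscillation

Boundedness combined with instability yields oscillation in the sense of Yakubovich (see [17]). Here both oscillators take part, with a uniform lower bound on their amplitudes.

**Corollary 6.** *Take the weak kernel and $\kappa<1$, and suppose every fixed point has an eigenvalue with positive real part. There is $\eta>0$ such that almost every solution is bounded and satisfies*

$$
\limsup_{t\to\infty}x_j-\liminf_{t\to\infty}x_j\ge\eta,\qquad j=1,2.
$$

*For $0<\kappa<1$ this applies throughout the interior of the window in Theorem 1(b).*

*Proof.* Choose small disjoint open balls about the fixed points. By the centre-stable manifold theorem, almost every solution has an $\omega$-limit point outside these balls. If no $\eta$ worked, Theorem 3(a) and compactness would give a bounded solution on $\mathbb R$ that passes outside the balls and has $x$ or $u$ constant.

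If $u$ is constant, so are $z$ and $y$. Then $x$ solves $b(1-x^2)y+\rho x=0$ and is constant. If $x$ is constant, $y$ is a bounded solution on $\mathbb R$ of a scalar linear equation with constant coefficients. So $y$, $u$ and $z$ are constant. In both cases the solution is a fixed point, a contradiction. ∎

#### 3.1.4 Parameter Sets $\omega_1=-\omega_2=1$ and $\omega_1=\omega_2=1$

Take $b=3/10$ and $\varepsilon_1=\varepsilon_2=\varepsilon$, as in [7, 9]. For $\omega_1=-\omega_2=1$ we have $\kappa=\varepsilon^2$, and the pitchfork is at $\varepsilon_p=(\sqrt{409}-3)/20\approx0.861$.

| Coupling | Delay | Global behavior |
|---|---|---|
| $0<\varepsilon<1$ | any kernel | all solutions are ultimately bounded |
| $0.3<\varepsilon<\varepsilon_p$ | weak kernel, small $a$ | AD from every initial condition |
| $\varepsilon_p<\varepsilon<1$ | weak kernel, small $a$ | OD from almost every initial condition |
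| $\varepsilon\ge1$ | any kernel of finite mean | an open set of solutions escapes |

The value $\varepsilon=1$ was noted in [7] as a singularity in the formula for the fixed points. It is in fact the exact boundary of boundedness.

At $\varepsilon=1.65$, unbounded growth was seen in [9] for certain $a$ between the Hopf points. By Theorem 3(c), escaping solutions with $x_2^2/t\to11.48\ldots$ exist for every $a$, including those for which OD is stable.

For $\omega_1=\omega_2=1$, all solutions are bounded for every $\varepsilon$ and every kernel. AD is global for small $a$ whenever $3/10<\varepsilon<10/3$.

### 3.2 Delayed Sprott System

Although (6) has the same linear stability at the origin as (1), its global behavior is different.

**Proposition 7.** *For all parameters as above and every kernel, a nonempty open set of solutions of (6) blows up in finite time.*

*Proof.* For large $L$, consider the region

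$$
y_2>L,\qquad x_2>y_2^2/4,\qquad|x_1|<4\varepsilon_1y_2,\qquad|y_1|<y_2/16,\qquad|z_1|,|z_2|<y_2 .
$$

Start there, with $\sup_{t\le0}|z_1|<y_2(0)$. While the solution stays in the closure of the region, $y_2$ increases, so $|\mu*z_1|\le y_2$. Also $y_2\le4x_2/L$. Hence, uniformly as $L\to\infty$,

$$
\dot y_2\sim x_2,\qquad\dot x_2\sim x_2y_2,\qquad|\dot x_1|\le(2\varepsilon_1+o(1))x_2,\qquad\dot y_1,\dot z_1,\dot z_2=o(x_2).
$$

The motion points strictly inwards at every boundary face, so the solution cannot leave. Thus $\dot y_2\ge y_2^2/8$, which forces blow-up. ∎

## 4 Discussion and Conclusions

For cyclically coupled Van der Pol oscillators, the coupling alone decides boundedness, through the threshold $\kappa=1$. Below it, and under (9), a long exponential delay makes the transition from AD to OD a global one. In the counter-rotating case, shorter delays destabilize the quenched state in at most one window, where almost every solution keeps oscillating. Proposition 2 shows that the hypothesis of small $a$ in Theorem 5 cannot be replaced by linear stability. For Sprott oscillators, quenching is always local.

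Two questions remain open. Our proof gives no explicit value of $a_0$. Also, Corollary 6 does not show that the oscillations are periodic away from the Hopf points.

## Appendix A: Proof of Theorem 3(b)

Let $\Lambda$ be an $\omega$-limit set. It is compact and invariant by part (a). Put $Z=\max_\Lambda|z|$ and $U=\max_\Lambda|u|$. All constants below are independent of $a$ and $\Lambda$.

Where $|\dot u|$ is maximal on $\Lambda$ we have $\ddot u=0$, so $\delta|\dot u|\le\Omega(|\kappa|Z+U)$ on $\Lambda$. By (7), $r-u=O((Z+U)^{1/3})$. Where $|q|$ is maximal we have $u=\kappa z$. Therefore

$$
U\le|\kappa|Z+O\big((Z+U)^{1/3}\big).\tag{12}
$$

So $U=O(Z+1)$. Lemma 4(ii) with $t_0\to-\infty$ gives $y=O(Z+1)$, and (2) gives the same for $x$. It suffices to bound $Z$.

Suppose $Z\to\infty$ along a sequence of pairs $(a,\Lambda)$. After a change of sign, take a solution on $\mathbb R$ in $\Lambda$ with $z(0)=Z$. Then $\dot z(0)=0$, so $y(0)=Z$. Fix $C\ge1$ with $|y|\le CZ$, and put $T=b^{-1}\log(8C)$. Since $\dot q=O(Z)$, we have, uniformly in time,

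$$
u-r=o(Z),\qquad r(t)-r(t')=o(Z)\quad\text{for }|t-t'|\le T .
$$

Take $D=\sqrt Z$, so that $\Gamma=1+o(1)$, and let $S=\{t:|y-u|\le D\}$. Lemma 4(i) shows that if $y(t)\ge Z/4$ and $(t_0,t)\cap S=\emptyset$, with $t_0\le t$, then

$$
y(t)\le\Gamma y(t_0)\qquad\text{and}\qquad t-t_0\le T.\tag{13}
$$

Taking $t_0$ to be the last point of $S$ up to $t$, we get

$$
y(t)\le r(t)+o(Z)\qquad\text{whenever }y(t)\ge Z/4.\tag{14}
$$

In particular $S$ meets $[-T,0]$, and $r(0)\ge Z-o(Z)$. For $|\kappa|<1$ this contradicts (12).

It remains to treat $\kappa\le-1$. Let $J\supset[-T,0]$ be the maximal interval ending at $0$ on which $r\ge Z/2$. We claim that $y-r=o(Z)$ uniformly on $J\cap(-\infty,-T]$.

The upper bound follows from (14). For the lower bound, let $t'\in[t,0]$ be the first point of $S$ from $t$ onwards. Then $y(t')=r(t')+o(Z)\ge Z/4$. Applying (13) on $[t,t']$ gives $y(t)\ge y(t')/\Gamma=r(t)+o(Z)$, as claimed.

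Now define

$$
W=\frac b4r^4+\frac{\Omega|\kappa|}{2a}(z^2-Z^2).
$$

The first term is a $C^1$ function of $q$ with derivative $r$. Hence

$$
\dot W=\Omega\big[|\kappa|z(y-r)-ru-|\kappa|z^2\big].
$$

This is $O(Z^2)$ everywhere, and at most $-\Omega Z^2/8$ on $J\cap(-\infty,-T]$. For $t$ in the latter set,

$$
\tfrac b4r(t)^4\ge W(t)\ge\tfrac b4r(0)^4-O(Z^2)+\tfrac18\Omega Z^2(|t|-T).
$$

So $r$ never falls to $Z/2$ in backward time, and $J=(-\infty,0]$. The same inequality then makes $r$ unbounded on the compact set $\Lambda$, a contradiction. ∎

## Appendix B: Proof of Theorem 3(c)

Put $\xi=x+1$ and $\xi_0=\min(1,\varepsilon/(12b))$. In the region $|\xi|\le\xi_0$, $|\dot u|\le1$, $u\ge1$, equation (3) reads

$$
\ddot\xi+\big(\varepsilon-b\xi(2-\xi)\big)\dot\xi+\varepsilon bu\,\xi(2-\xi)=O(1).
$$

There $|b\xi(2-\xi)|\le\varepsilon/4$, and the energy

$$
E=\tfrac12\dot\xi^2+\tfrac\varepsilon2\xi\dot\xi+\tfrac{\varepsilon^2}4\xi^2+\varepsilon bu\big(\xi^2-\tfrac13\xi^3\big)
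$$

is bounded above and below by positive multiples of $\dot\xi^2+u\xi^2$. Differentiating,

$$
\dot E=-\big(\tfrac\varepsilon2-b\xi(2-\xi)\big)\dot\xi^2-\tfrac12\varepsilon^2bu\,\xi^2(2-\xi)+O(1+|\dot\xi|)\le-c_1E+c_2,
$$

with constants $c_1,c_2>0$. Set $E_0=2c_2/c_1$. For large $L$, take initial data with

$$
u(0)>L,\quad|\dot u(0)|<1,\quad|\xi(0)|<\xi_0,\quad E(0)<E_0,\quad\sup_{t\le0}|y|<2u(0).
$$

This set is open. It is nonempty, since we may take $x(0)=-1$ and $y\equiv u(0)+1$. For the weak kernel it gives an open subset of $\mathbb R^5$, because any $|z(0)|<2u(0)$ arises from such a history.

Let $U(t)=\max_{[0,t]}u$. We show that none of the inequalities

$$
|\xi|<\xi_0,\qquad E<E_0,\qquad|\dot u|<1,\qquad u>U/2\tag{15}
$$

can be the first to fail. Suppose they hold, non-strictly, on $[0,t]$.

1. The energy bound gives $\xi=O(u^{-1/2})$, so $|\xi|<\xi_0/2$ for large $L$.

2. If $E=E_0$, then $\dot E<0$.

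3. We have $y=u+1-\xi-\dot\xi/\varepsilon=u+O(1)$ on $[0,t]$. So $|y|\le2U(t)$ on $(-\infty,t]$, and $|\kappa z-u|\le(4\kappa+1)u$. If $|\dot u|=1$, then
$$
\dot u\ddot u\le-(\delta+bu^2)+\Omega(4\kappa+1)u<0 .
$$

4. Define
$$
Q=q+\Omega\kappa\Big(\frac x\varepsilon+\int\mu(ds)\int_{t-s}^ty(t')\,dt'\Big).
$$
Since $\mu$ has finite mean, $Q=bu^3/3+O(U)$. By (2) and (7), the delay cancels from its derivative:
$$
\dot Q=\Omega\big((\kappa-1)u-\kappa x\big)\ge\Omega/2.\tag{16}
$$
Comparing $Q(t)$ with its value at a time when $u=U(t)$ gives $u^3\ge U^3-O(U)$. Hence $u>3U/4$.

Thus (15) holds for all $t\ge0$. By (16), $Q\to\infty$. So $u\to\infty$, $x\to-1$ and $Q\sim bu^3/3$.

If $\kappa=1$, then $\dot Q\to\Omega$, and $u^3\sim3\Omega t/b$. If $\kappa>1$, then

$$
\frac d{dt}\Big(\frac{3Q}b\Big)^{2/3}\to\frac{2\Omega(\kappa-1)}b,
$$

and $u^2\sim2\Omega(\kappa-1)t/b$. ∎
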